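# A Short Proof that Matrices over QB-Rings Form QB-Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara, Pedersen and Perera proved that $\mathbb M_n(R)$ is a $QB$-ring whenever $R$ is one. We give an elementary proof by induction on $n$, which needs neither skew corners nor von Neumann regularity. A quasi-invertible entry of a matrix determines two orthogonal ideals. We correct the matrix modulo each of them in turn, the second correction being small enough to preserve the first, and a product of four ideals shows that the result is quasi-invertible. The argument also covers rings without unit.

## 1. Introduction

A unital ring $R$ has stable rank one, in the sense of Bass, if $a+Rb$ contains a unit whenever $Ra+Rb=R$. Guided by the extremally rich $C^*$-algebras of Brown and Pedersen [4], Ara, Pedersen and Perera replaced the units by the larger set $R_q^{-1}$ of quasi-invertible elements, recalled in 2.1. In [2] they call $R$ a *$QB$-ring* if

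$$Ra+Rb=R\quad\Longrightarrow\quad (a+Rb)\cap R_q^{-1}\neq\emptyset .$$

The central permanence result for this class is that it is closed under the formation of matrices, [2, Theorem 6.4], and hence under Morita equivalence.

For stable rank one the corresponding proof is brief, cf. [6]: one makes an entry invertible and eliminates its row and column. A quasi-invertible entry permits only a partial elimination. The proof in [2], modelled on [4, Theorem 4.5], therefore treats all four entries of a $2\times2$ matrix, the off-diagonal ones inside skew corners $pRq$. It relies on a $QB$-theory for such corners ([2, §5 and Lemma 6.1]), on the description of all partial inverses of a quasi-invertible element ([2, Theorem 2.3]), and on left-right symmetry ([2, Theorem 3.6]). General $n$ is then reached through powers of $2$ and corners.

The proof below uses none of these results. A quasi-invertible entry is right invertible modulo an ideal $I$ and left invertible modulo an orthogonal ideal $J$. Modulo either ideal, elementary operations turn the entry into $1$, so that ordinary elimination applies. The new step is to combine the two eliminations.

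We borrow from [2] the operation $\operatorname{cl}$, the description of quasi-invertibility by ideals, and the opening move of the matrix argument, which comes from a proof attributed there to Kaplansky. The closest relative of our combination step is the theorem that finite subdirect products of $QB$-rings are $QB$-rings, [3, Corollary 2.4]. That result concerns ideals with zero intersection, is proved by means of skew corners, and is not used here. The simpler condition in which one-sided units take the place of $R_q^{-1}$ is treated in [5].

In §2 we prove the combination step in an arbitrary unital ring. In §3 we deduce the matrix theorem and Morita invariance, and in §4 we remove the unit. The only result quoted without proof is the standard description of Morita equivalent rings, in Corollary 3.4.

## 2. Quasi-Invertibility Modulo Ideals

**2.1. Definitions.** Let $S$ be a unital ring with group of units $S^{-1}$. Ideals are two-sided and need not be proper. Two ideals are *orthogonal*, written $K\perp L$, if $KL=LK=0$. An element $u$ is *quasi-invertible*, written $u\in S_q^{-1}$, if there are $r,l$ in $S$ with

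$$(1-ur)S(1-lu)=0=(1-lu)S(1-ur).$$

Passing to the ideals generated by $1-ur$ and $1-lu$, we see that this holds if and only if $u$ is right invertible modulo $K$ and left invertible modulo $L$ for some $K\perp L$. Hence $S_q^{-1}$ is invariant under left and right multiplication by units, and so is $S_q^{-1}+I$ for every ideal $I$.

A pair $(a,b)$ is *unimodular* if $Sa+Sb=S$. For $T\subset S$, let $\operatorname{cl}(T)$ consist of those $a$ such that $a+Sb$ meets $T$ for every unimodular pair $(a,b)$. Thus $S$ is a $QB$-ring when $\operatorname{cl}(S_q^{-1})=S$.

Two observations will be used freely. First, if $(a,b)$ is unimodular, then $Sb$ contains an element $1-xa$. When searching in $Sb$ or $a+Sb$ we may therefore assume that $b=1-xa$. Second, if $(a,b)$ is unimodular, $g\in S^{-1}$ and $a'\in ga+Sb$, then $(a',b)$ is unimodular and

$$a'+Sb=g(a+Sb).$$

**2.2. Lemma.** *Let $(a,b)$ be unimodular, and let $K,L$ be any ideals such that $a$ is right invertible modulo $K$ and left invertible modulo $L$. There is an element $c$ in $Sb$ such that $(a,c)$ is unimodular and every element of $a+Sc$ is right invertible modulo $K$ and left invertible modulo $L$.*

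*Proof.* Assume that $b=1-xa$, choose $r,l$ with $1-ar\in K$ and $1-la\in L$, and put

$$c=(1-ra)(1-la)b.$$

The set $1+Sa$ is closed under multiplication, so $c=1-za$ for some $z$, and $(a,c)$ is unimodular. Since $c\in L$, every element of $a+Sc$ is left invertible modulo $L$.

Modulo $K$ we have $ac=(1-ar)a(1-la)b\equiv0$, and therefore

$$1-az\equiv(1-az)ar=acr\equiv0,\qquad cz=z(1-az)\equiv0 .$$

Thus $(a+yc)z\equiv1$ for every $y$ in $S$. $\square$

**2.3. Proposition.** *If $I$ and $J$ are orthogonal ideals in $S$, then*

$$(S_q^{-1}+I)\cap\operatorname{cl}(S_q^{-1}+J)\subset\operatorname{cl}(S_q^{-1}).$$

*Proof.* Let $a$ belong to the left-hand side, and let $(a,b)$ be unimodular. Since $a\in S_q^{-1}+I$, there are ideals $K\perp L$ such that $a$ is right invertible modulo $I+K$ and left invertible modulo $I+L$. Take $c$ as in Lemma 2.2 for the ideals $I+K$ and $I+L$. Since $(a,c)$ is unimodular, some $w$ in $a+Sc\subset a+Sb$ belongs to $S_q^{-1}+J$. We thus have ideals $K'\perp L'$ and elements $r,l,r',l'$ with

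$$
\begin{aligned}
1-wr&\in I+K, &\qquad 1-lw&\in I+L,\\
1-wr'&\in J+K', & 1-l'w&\in J+L'.
\end{aligned}
$$

Put $p=(1-wr)(1-wr')$ and $q=(1-l'w)(1-lw)$, so that $p\in1+wS$ and $q\in1+Sw$. Multiplying the two middle factors first, we obtain

$$
\begin{aligned}
pSq&\subset(I+K)(J+K')(J+L')(I+L)\subset(I+K)J(I+L)=KJL=0,\\
qSp&\subset(J+L')(I+L)(I+K)(J+K')\subset(J+L')I(J+K')=L'IK'=0.
\end{aligned}
$$

Hence $w\in S_q^{-1}$. $\square$

## 3. Matrix Rings

Throughout this section $R$ is a unital ring. In the two lemmas $S=\mathbb M_n(R)$ with $n\ge2$, and $I$ is an ideal of $R$. The matrix units are denoted by $e_{ij}$, and congruences between matrices are read entrywise. The *lower block* of a matrix is obtained by deleting its first row and first column.

**3.1. Lemma.** *Let $A=(a_{ij})\in S$.*

(i) *If $a_{11}$ is right invertible modulo $I$, there is a $G$ in $S^{-1}$ such that the first row of $AG$ is $(1,0,\dots,0)$ modulo $I$.*

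(ii) *If $a_{11}$ is left invertible modulo $I$, there is an $H$ in $S^{-1}$ such that the first column of $HA$ is $(1,0,\dots,0)^t$ modulo $I$.*

*Proof.* If $a_{11}r\equiv1$, take

$$G=\bigl(1+r(1-a_{12})e_{12}\bigr)\bigl(1+(1-a_{11})e_{21}\bigr)\Bigl(1-e_{12}-\sum_{j>2}a_{1j}e_{1j}\Bigr).$$

The three factors are invertible. Modulo $I$ they change the first row successively into $(a_{11},1,a_{13},\dots)$, then $(1,1,a_{13},\dots)$, and finally $(1,0,\dots,0)$. If $la_{11}\equiv1$, the corresponding row operations give

$$H=\Bigl(1-e_{21}-\sum_{j>2}a_{j1}e_{j1}\Bigr)\bigl(1+(1-a_{11})e_{12}\bigr)\bigl(1+(1-a_{21})le_{21}\bigr).\qquad\square$$

**3.2. Lemma.** *Let $A\in S$ and $G\in S^{-1}$. Suppose that the first row of $AG$ is $(1,0,\dots,0)$ modulo $I$, and that the lower block $D$ of $AG$ belongs to $\operatorname{cl}(\mathbb M_{n-1}(R)_q^{-1})$. Then for every unimodular pair $(A,B)$, the set $A+SB$ contains an element of $S_q^{-1}+\mathbb M_n(I)$ with the same first row as $A$.*

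*Proof.* Replacing $(A,B)$ by $(AG,BG)$ we may assume that $G=1$, and then that $B=1-XA$. If $X'$ is the lower block of $X$, the lower block of $B$ is congruent to $1-X'D$ modulo $I$. Choose $Z$ in $\mathbb M_{n-1}(R)$ such that $U=D+Z(1-X'D)$ is quasi-invertible. For some column $C$ we have

$$A+\begin{pmatrix}0&0\\0&Z\end{pmatrix}B\equiv\begin{pmatrix}1&0\\C&U\end{pmatrix}=\begin{pmatrix}1&0\\C&1\end{pmatrix}\begin{pmatrix}1&0\\0&U\end{pmatrix}\pmod I .$$

The matrix on the left has the same first row as $A$. The orthogonal ideals associated with $U$ have the form $\mathbb M_{n-1}(K)$ and $\mathbb M_{n-1}(L)$ with $K\perp L$ in $R$. The ideals $\mathbb M_n(K)\perp\mathbb M_n(L)$ then show that the product on the right is quasi-invertible. $\square$

**3.3. Theorem** (Cf. [2, Theorem 6.4]). *Let $R$ be a unital $QB$-ring. Then $\mathbb M_n(R)$ is a $QB$-ring for every $n\geq1$.*

*Proof.* Let $n\ge2$, put $S=\mathbb M_n(R)$, and assume by induction that $\mathbb M_{n-1}(R)$ is a $QB$-ring. The condition on $D$ in Lemma 3.2 then always holds. Given $XA+B=1$ in $S$, we must show that $A+SB$ meets $S_q^{-1}$.

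The $(1,1)$-entry of the equation reads $x_{11}a_{11}+t=1$, where $t=b_{11}+\sum_{j>1}x_{1j}a_{j1}$. Choose $z$ in $R$ with $u=a_{11}+zt\in R_q^{-1}$. Then $u$ is the $(1,1)$-entry of

$$A_1=EA+ze_{11}B,\qquad\text{where}\quad E=1+\sum_{j>1}zx_{1j}e_{1j}\in S^{-1}.$$

Take $I\perp J$ in $R$ such that $u$ is right invertible modulo $I$ and left invertible modulo $J$.

Applying Lemmas 3.1(i) and 3.2 to $A_1$ and $I$, we find $A_2$ in $A_1+SB$, still with $(1,1)$-entry $u$, such that

$$A_2\in S_q^{-1}+\mathbb M_n(I).\tag{$*$}$$

By Lemma 3.1(ii) there is an $H$ in $S^{-1}$ such that the $(1,1)$-entry of $HA_2$ is $1$ modulo $J$. So Lemmas 3.1(i) and 3.2 also apply to $HA_2$ and $J$, and give $HA_2\in\operatorname{cl}(S_q^{-1}+\mathbb M_n(J))$. Since $H$ is a unit,

$$A_2\in\operatorname{cl}(S_q^{-1}+\mathbb M_n(J)).\tag{$**$}$$

As $\mathbb M_n(I)\perp\mathbb M_n(J)$, Proposition 2.3 together with $(*)$ and $(**)$ gives $A_2\in\operatorname{cl}(S_q^{-1})$. Therefore $A_2+SB=E(A+SB)$ meets $S_q^{-1}$, and so does $A+SB$. $\square$

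For completeness we include the known passage to corners, in the form given in [3, Lemma 1.1].

**3.4. Corollary** (Cf. [2, Corollary 6.6]). *A unital ring that is Morita equivalent to a unital $QB$-ring $R$ is a $QB$-ring.*

*Proof.* Such a ring is isomorphic to $eSe$ for an idempotent $e$ in some $S=\mathbb M_n(R)$, by [1, Corollary 22.7]. Put $f=1-e$ and let $xa+b=e$ in $eSe$. Then $(x+f)(a+f)+b=1$, so by Theorem 3.3 we have $a+f+yb\in S_q^{-1}$ for some $y$ in $S$. With $u=a+(eye)b$,

$$a+f+yb=(u+f)(1+fyb)\qquad\text{and}\qquad(fyb)^2=0 .$$

Thus $u+f\in S_q^{-1}$. Choose $r,l$ for $u+f$ as in 2.1. The identities

$$e-u(ere)=e(1-(u+f)r)e,\qquad e-(ele)u=e(1-l(u+f))e$$

show that $u$ is quasi-invertible in $eSe$. $\square$

## 4. The Non-Unital Case

**4.1. Definitions.** Let $N$ be any ring, contained as an ideal in a unital ring $R$, for instance the unitization $\widetilde N=N\oplus\mathbb Z$. For $u$ in $1+N$ and $r,l$ in $R$ we have

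$$
\begin{aligned}
(1-ur)(1-u)&=1-ur', &\quad\text{where } r'&=1+r(1-u)\in1+N,\\
(1-u)(1-lu)&=1-l'u, &\text{where } l'&=1+(1-u)l\in1+N.
\end{aligned}\tag{$\dagger$}
$$

So if $u$ has a one-sided inverse modulo some ideal, that inverse can be chosen in $1+N$.

It follows that $u\in R_q^{-1}$ if and only if $pNq=0=qNp$ for some $p=1-ur$ and $q=1-lu$ with $r,l$ in $1+N$. For the "if" part, note that $p,q\in N$, so that $p^2Rq^2=0=q^2Rp^2$, while $p^2\in1+uR$ and $q^2\in1+Ru$. Thus, for $t$ in $N$, quasi-invertibility of $1-t$ does not depend on the choice of $R$. For $R=\widetilde N$ it is, by $(\dagger)$, the *quasi-adversibility* of $t$ defined in [2, 4.1].

The definition in [2, 4.4] can therefore be stated as follows: $N$ is a *$QB$-ring* if for all $a,x$ in $1+N$ the set $a+N(1-xa)$ meets $R_q^{-1}$.

**4.2. Lemma** (Cf. [2, Theorem 4.9]). *With $N$ and $R$ as above, $N$ is a $QB$-ring precisely when $1+N\subset\operatorname{cl}(R_q^{-1})$.*

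*Proof.* Let $a\in1+N$, $x\in R$ and $b=1-xa$. By $(\dagger)$ we have $(1-a)b=1-x'a$ with $x'$ in $1+N$. Either of the two conditions therefore implies that $a+R(1-a)b$ meets $R_q^{-1}$. Since $R(1-a)b\subset Nb\subset Rb$, the other condition follows. $\square$

**4.3. Theorem** (Cf. [2, Remark 6.5]). *If $N$ is a $QB$-ring, with or without unit, then so is $\mathbb M_n(N)$ for every $n\ge1$.*

*Proof.* Put $R=\widetilde N$. By Lemma 4.2 it suffices to prove that

$$1+\mathbb M_n(N)\subset\operatorname{cl}(\mathbb M_n(R)_q^{-1}),$$

and this holds for $n=1$. Assume it for $n-1$, and consider $XA+B=1$ in $\mathbb M_n(R)$ with $A\equiv1$, where all congruences are now modulo $N$. Replacing $B$ by $(1-A)B$, we may assume by $(\dagger)$ that $X\equiv1$ and $B\equiv0$.

We follow the proof of Theorem 3.3. The $QB$-hypotheses were used there only to place three elements in the closure $\operatorname{cl}$ of the quasi-invertibles. These were the entry $a_{11}$ and the lower blocks of $A_1G$ and $HA_2G'$, where $G$ and $G'$ are supplied by Lemma 3.1(i) for $A_1$ and $HA_2$. By the cases $1$ and $n-1$, it is enough to arrange that all three are congruent to $1$.

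This is clear for $a_{11}$. Since $X\equiv1$ and $B\equiv0$, we have $E\equiv1$, and every element of $A_1+\mathbb M_n(R)B$ is congruent to $1$. Whenever Lemma 3.1 is applied to a matrix congruent to $1$, we choose $r$ or $l$ in $1+N$, as $(\dagger)$ permits. The formulas in that lemma then reduce modulo $N$ to

$$(1+e_{12})(1-e_{12})=1\qquad\text{and}\qquad(1-e_{21})(1+e_{21})=1 .$$

Thus $A_1$, $G$, $A_2$, $H$ and $G'$ are in turn congruent to $1$, and so are $A_1G$ and $HA_2G'$, as required. $\square$

## References

Statements in [2] and [3] are numbered as in the arXiv versions.

[1] F. W. Anderson and K. R. Fuller, *Rings and Categories of Modules*, 2nd ed., Graduate Texts in Mathematics 13, Springer, 1992.

[2] P. Ara, G. K. Pedersen and F. Perera, *An infinite analogue of rings with stable rank one*, J. Algebra **230** (2000), 608–655; arXiv:math/9910131.

[3] P. Ara, G. K. Pedersen and F. Perera, *Extensions and pullbacks in $QB$-rings*, arXiv:math/0107104.

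[4] L. G. Brown and G. K. Pedersen, *On the geometry of the unit ball of a $C^*$-algebra*, J. reine angew. Math. **469** (1995), 113–147.

[5] H. Chen, *Rings Related to Stable Range Conditions*, Series in Algebra 11, World Scientific, 2011.

[6] L. N. Vaserstein, *Bass's first stable range condition*, J. Pure Appl. Algebra **34** (1984), 319–330.
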